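\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{A Short Proof of the Droplet Theorem\\ for the XXZ Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
With up-spin boundary fields and $n$ down spins, the lowest eigenvalues of the
ferromagnetic XXZ chain form an exponentially narrow band of droplet states,
with a gap above it. We give a short, self-contained proof of this theorem of
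Nachtergaele and Starr for every $\Delta>1$. The method is to cut the chain at
the $k$th down spin and choose $k$ by the pigeonhole principle. It improves the
error in the gap from $n^{-1/4}$ to $n^{-1}$. We also correct two error terms in
the operator form of the theorem. A separate short argument proves the other gap
theorem of Starr's thesis, for the chain of arbitrary spin.

\medskip
\noindent{\small{\bf Keywords:} XXZ chain, droplet states, kink states, spectral gap.}

\section{Introduction}

In an Ising ferromagnet whose boundary favors up spins, a fixed number of down
spins gathers into one droplet. Nachtergaele and Starr \cite{NS} showed that the
XXZ chain behaves in the same way at low energy. Their theorem is the main result
of Chapter 4 of the thesis \cite{St}, and it is the subject of this paper.

The spin-$\frac12$ chain has the interaction
$$
h_{x,x+1}=\tfrac14-S^3_xS^3_{x+1}-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}),
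\qquad \Delta>1 .
$$
Define $q\in(0,1)$ by $2\Delta=q+q^{-1}$, and put
$$
A=\tfrac12\sqrt{1-\Delta^{-2}}=\frac{1-q^2}{2(1+q^2)},\qquad \gamma=1-\Delta^{-1}.
$$
For signs $\alpha,\beta$, let
$$
H^{\alpha\beta}_{[a,b]}=\sum_{x=a}^{b-1}h_{x,x+1}-A(\alpha S^3_a+\beta S^3_b).
$$
These operators conserve the number of down spins. The kink and antikink
Hamiltonians $H^{+-}$ and $H^{-+}$ have the ground states \cite{ASW,GW}
$$
\psi^{+-}_{[a,b]}(n)=\sum q^{\sum_i(b+1-x_i)}\ket{x_1,\dots,x_n},\qquad
\psi^{-+}_{[a,b]}(n)=\sum q^{\sum_i(x_i+1-a)}\ket{x_1,\dots,x_n},
$$
where the sums run over the positions $a\le x_1<\dots<x_n\le b$ of the down spins.
The droplet Hamiltonian is $H^{++}_{[1,L]}$.

\subsection{Main Result}

Fix $2\le n\le L$, and let $\Hil_{L,n}$ be the sector with $n$ down spins. Write
$$
G=(H^{++}_{[1,L]}-A)\big|_{\Hil_{L,n}},\qquad \nu=L-n+1,\qquad
m=\lfloor n/2\rfloor,\qquad m'=n-m .
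$$
The droplet space of \cite{NS,St} is
$$
\K=\operatorname{span}\{\psi^{+-}_{[1,x]}(m)\otimes\psi^{-+}_{[x+1,L]}(m')
:\ m\le x\le L-m'\}.
$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H^{++}_{[1,L]}$ on
$\Hil_{L,n}$, and let $P_{\rm low}$ project onto the first $\nu$ eigenvectors.
We write $P_W$ for the orthogonal projection onto a subspace $W$. The letter $C$
denotes constants that depend only on $q$ and may change from line to line.

\begin{theorem}\label{thm:spec}
For all $2\le n\le L$:

a) $|\lambda_i-A|\le Cq^n$ for $i\le\nu$.

b) $\lambda_i\ge A+\gamma-C/n$ for $i>\nu$.

c) $\|P_\K-P_{\rm low}\|\le Cq^{n/2}$.
\end{theorem}

This is \cite[Theorem 4.3.2]{St}, with $1/n$ in place of $n^{-1/4}$. The theorem
also has an operator form.

\begin{theorem}\label{thm:op}
For all $2\le n\le L$:

a) $\|GP_\K\|\le Cq^{n/2}$ and $\|P_\K GP_\K\|\le Cq^n$. For every $0<t\le1$,
$$
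G\ge -Cq^n/t+(\gamma-C/n-t)(1-P_\K).
$$

b) There is an explicit subspace $\B$ of dimension $\nu$ with
$\|P_\B-P_\K\|\le Cq^{n/2}$ such that, for $\delta_n=4Aq^n/(1-q^n)$,
$$
\|GP_\B\|\le\delta_n,\qquad G\ge-2\delta_n+(\gamma-C/n)(1-P_\B).
$$
\end{theorem}

Theorem 4.3.1 of \cite{St} asserts the two inequalities displayed in (b) for the
space $\K$, with $Cq^n$ in place of $\delta_n$ and $n^{-1/4}$ in place of $1/n$.
For $\K$ both inequalities are false, as the Appendix shows with $L=n+1$. Indeed,
the bound on $\|GP_\K\|$ derived in \cite[Section 4.5]{St} is
$O(q^{\lfloor n/2\rfloor})$. Part (a) gives corrected estimates for $\K$. Part (b)
shows that the printed estimates do hold after an exponentially small change of
the droplet space.

The proof in \cite{NS,St} uses an energy bound to find an almost fully polarized
interval of sites. If its spins are down, the chain splits there into a kink and
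an antikink, each of which is gapped. If they are up, the argument is repeated on
smaller systems. This leads to five cases, an induction on $n$ and $L$, and two
appendices of $q$-binomial estimates. Later, the droplet energy was computed by
the Bethe ansatz \cite{NSS}. Fischbacher and Stolz \cite{FS} gave a short proof of
a gap above the droplet band of the infinite chain, which for large $n$ requires
$\Delta>5/3$. We know of no proof besides the original one that covers all
$\Delta>1$.

We keep two ideas from \cite{NS}: splitting the chain into a kink and an antikink,
and using the energy to find a cheap place to split. The new step is to split at
the $k$th \emph{down spin}, wherever it happens to be. Such a cut never falls in a
region of up spins, so the cases and the induction disappear. In the coordinates
given by the spacings between down spins, the cut is a completion of squares, and
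no norms or overlaps of droplet states have to be computed. The coordinates are
not new. They underlie the map from exclusion to zero-range processes \cite{Kip}
and are used for the XXZ chain in \cite{FS}. The shifts $\varphi_j$ below are the
operators of the phase model \cite{BIK}.

The thesis contains a second gap theorem \cite[Theorem 3.2.3]{St}, obtained with
Koma and Nachtergaele \cite{KNS}. For spin $S\in\{\frac12,1,\frac32,\dots\}$ let
$H^S_{[a,b]}=\sum_{x=a}^{b-1}h^S_{x,x+1}$, where
$$
h^S_{x,x+1}=S^2-S^3_xS^3_{x+1}-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})
+2SA\,(S^3_x-S^3_{x+1}).
$$
Here $S^2$ without a subscript is the square of the number $S$.

\begin{theorem}\label{thm:S}
For every $S$ and $\Delta>1$ there is an explicit $c>0$ such that no
$H^S_{[1,L]}$ has spectrum in $(0,c)$, and neither does the GNS Hamiltonian of any
ground state of the infinite chain. Above the two fully polarized states the gap
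is exactly $2S\gamma$.
\end{theorem}

The original proof combines the spin-$\frac12$ gap with a compactness argument.
Caputo and Martinelli \cite{CM} proved more, namely a gap of order $S$, by a
recursion based on local limit estimates. We prove Theorem \ref{thm:S} with one
application of the Cauchy--Schwarz inequality along the paths of a tree. Our
constant does not recover the order $S$. We do not treat the droplet results of
\cite{St} for the ring and the infinite chain, or its upper bounds in higher
dimensions.

Section \ref{sec:ham} introduces the coordinates and the cut.
Sections \ref{sec:eval} and \ref{sec:gap} estimate $G$ on $\K$ and on $\K^\perp$,
and Section \ref{sec:rest} deduces Theorems \ref{thm:spec} and \ref{thm:op}.
Section \ref{sec:S} proves Theorem \ref{thm:S} and does not depend on the droplet
estimates.

\section{Properties of the Hamiltonians}\label{sec:ham}

We have $H^{-+}_{[a,b]}=\sum_{x=a}^{b-1}p_x$, where
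$p_x=h_{x,x+1}+A(S^3_x-S^3_{x+1})$ is the projection onto the unit vector
$\zeta=(q\ket{\dn\up}-\ket{\up\dn})/\sqrt{1+q^2}$ at the sites $x,x+1$. Thus
\begin{equation}\label{eq:p}
\ip{f}{p_xf}=\frac1{1+q^2}\sum
\big|f(\cdots\up\dn\cdots)-qf(\cdots\dn\up\cdots)\big|^2,
\end{equation}
where the sum is over the spins outside $\{x,x+1\}$. The operator $H^{+-}_{[a,b]}$
is the mirror image of $H^{-+}_{[a,b]}$.

The next lemma is due to Koma and Nachtergaele \cite{KN1}. We include a proof by
the standard method of squaring the Hamiltonian \cite{Kn,FNW}; see \cite{FN} for a
recent use of this method on the same algebra.

\begin{lemma}\label{lem:kink}
The operators $H^{+-}_{[a,b]}$ and $H^{-+}_{[a,b]}$ are nonnegative, have a
one-dimensional kernel in each sector, and have no spectrum in $(0,\gamma)$.
\end{lemma}

\begin{proof}
Let $H=\sum_xp_x$. By \eqref{eq:p}, $H\ge0$ and its kernel is spanned by the
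vectors $\psi^{-+}_{[a,b]}(n)$. For $\sigma,\tau\in\{\up,\dn\}$ one has
$\ip{\zeta\otimes\sigma}{\tau\otimes\zeta}=-\delta_{\sigma\tau}/(2\Delta)$, so
$\|p_xp_{x+1}\|=1/(2\Delta)$. The nonzero eigenvalues of $p_x+p_{x+1}$ are
eigenvalues of the Gram operator
$\left(\begin{smallmatrix}1&p_xp_{x+1}\\p_{x+1}p_x&1\end{smallmatrix}\right)$
on $\operatorname{ran}p_x\oplus\operatorname{ran}p_{x+1}$, so they are at least
$1-1/(2\Delta)$. Squaring $p_x+p_{x+1}$ therefore gives
$$
p_xp_{x+1}+p_{x+1}p_x\ge-\frac1{2\Delta}(p_x+p_{x+1}).
$$
Projections on disjoint bonds commute, so their products are nonnegative. Hence
$H^2\ge H-\Delta^{-1}H=\gamma H$.
\end{proof}

Describe a configuration in $\Hil_{L,n}$ by its \emph{spacings}
$y=(y_0,\dots,y_n)$. Here $y_j$ is the number of up spins that have exactly $j$
down spins to their left. The spacings are arbitrary nonnegative integers with sum
$|y|=L-n$. Let $e_0,\dots,e_n$ be the coordinate vectors. For $f\in\Hil_{L,n}$
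define $f_j=\varphi_jf$ by
$$
f_j(y)=f(y+e_j),\qquad |y|=L-n-1 .
$$
If $\chi_j$ is the indicator of $\{y_j>0\}$, then $\|f_j\|^2=\ip{f}{\chi_jf}$. In
particular $\|\varphi_j\|\le1$.

The diagonal part of $\sum_xh_{x,x+1}$ is half the number of unlike neighboring
pairs, which is $\frac12\chi_0+\sum_{0<j<n}\chi_j+\frac12\chi_n$. The off-diagonal
part moves the $j$th down spin by one site, with amplitude $-1/(2\Delta)$. It thus
connects $y+e_{j-1}$ with $y+e_j$. Finally, $S^3_1=\chi_0-\frac12$,
$S^3_L=\chi_n-\frac12$ and $\frac12-A=q/(2\Delta)$. Therefore
\begin{equation}\label{eq:form}
2\Delta\ip{f}{Gf}=q\|f_0\|^2+2\Delta\sum_{j=1}^{n-1}\|f_j\|^2+q\|f_n\|^2
-2\sum_{j=1}^n\operatorname{Re}\ip{f_{j-1}}{f_j}.
\end{equation}
Equivalently, $2\Delta\,Gf=\sum_{j=0}^n\varphi_j^*g_j$, where
\begin{equation}\label{eq:g}
g_0=qf_0-f_1,\qquad g_j=2\Delta f_j-f_{j-1}-f_{j+1}\quad(0<j<n),\qquad
g_n=qf_n-f_{n-1}.
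\end{equation}
Inserting $2\operatorname{Re}\ip{f_{j-1}}{f_j}\le\|f_{j-1}\|^2+\|f_j\|^2$ in
\eqref{eq:form} gives
\begin{equation}\label{eq:count}
\gamma\sum_{j=1}^{n-1}\|f_j\|^2\le\ip{f}{Gf}+\|f\|^2 .
\end{equation}
In particular $G\ge-1$.

We now make the cut. Fix $1\le k\le n$, and decompose $\Hil_{L,n}$ according to
the position $x$ of the $k$th down spin. There are $\nu$ possible positions. Let
$G_k$ act on the summand labeled $x$ as
$$
H^{+-}_{[1,x-1]}+H^{-+}_{[x+1,L]},
$$
where an empty interval contributes zero. Let $P_k$ project onto $\ker G_k$.

\begin{lemma}\label{lem:cut}
The projection $P_k$ has rank $\nu$, and $G_k\ge\gamma(1-P_k)$. Moreover
$$
|\ip{f}{(G-G_k)f}|\le R_k(f):=\|f_{k-1}\|^2+\|f_k\|^2 .
$$
\end{lemma}

\begin{proof}
Each summand is the tensor product of a sector with $k-1$ down spins on $[1,x-1]$
and a sector with $n-k$ down spins on $[x+1,L]$. So the first two claims follow
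from Lemma \ref{lem:kink}. Now use \eqref{eq:p} and its mirror image, grouping the
terms by the label $j$ of the down spin that moves. Since
$2\Delta/(1+q^2)=q^{-1}$, we get
$$
2\Delta\ip{f}{G_kf}=q^{-1}\sum_{j=1}^{k-1}\|f_j-qf_{j-1}\|^2
+q^{-1}\sum_{j=k+1}^{n}\|f_{j-1}-qf_j\|^2 .
$$
Subtracting this from \eqref{eq:form} leaves
$q\|f_{k-1}\|^2+q\|f_k\|^2-2\operatorname{Re}\ip{f_{k-1}}{f_k}$, whose absolute
value is at most $2R_k(f)$.
\end{proof}

\section{Evaluation of $G$ on droplet states}\label{sec:eval}

Call a configuration \emph{compact} if $y_1=\dots=y_{n-1}=0$. There are $\nu$
compact configurations, labeled by $y_0\in\{0,\dots,L-n\}$.

\begin{lemma}\label{lem:K}
The space $\K$ has dimension $\nu$. Every unit vector $f\in\K$ satisfies
$\|Gf\|\le Cq^{n/2}$ and
\begin{equation}\label{eq:good}
\|f_j\|\le3q^{\min(j,n-j)}\quad(0\le j\le n),\qquad |\ip{f}{Gf}|\le Cq^n .
\end{equation}
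\end{lemma}

\begin{proof}
Consider $\psi^{+-}_{[1,x]}(m)\otimes\psi^{-+}_{[x+1,L]}(m')$. Up to a constant
factor, each up spin in $[1,x]$ contributes one power of $q$ for every down spin
to its left. Each up spin in $[x+1,L]$ contributes one for every down spin to its
right. The bond $(x,x+1)$ divides the $m$th spacing as $y_m=a+b$, where
$x=m+y_0+\dots+y_{m-1}+a$. Hence $\K$ consists of the functions
$$
f(y)=\prod_{j<m}q^{jy_j}\prod_{j>m}q^{(n-j)y_j}
\sum_{\substack{a,b\ge0\\a+b=y_m}}q^{ma+m'b}\,\theta(y_0+\dots+y_{m-1}+a),
$$
with $\theta:\{0,\dots,L-n\}\to\mathbb C$ arbitrary. On compact configurations
$f(y)=\theta(y_0)$, so $\dim\K=\nu$. The formula also shows that
\begin{equation}\label{eq:geom}
f_j=q^jf_0\quad(j<m),\qquad f_j=q^{n-j}f_n\quad(j>m).
\end{equation}
In the sum for $f(y+e_m)$, every term has $a\ge1$ or $b\ge1$. By inclusion and
exclusion,
$$
f_m(y)=q^mf_0(y)+q^{m'}f_n(y)-q^nf(y-e_m+e_0+e_n),
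$$
where the last term is absent if $y_m=0$. Thus $\|f_m\|\le3q^m$, and the first
part of \eqref{eq:good} follows.

By \eqref{eq:g} and \eqref{eq:geom}, $g_j=0$ unless $|j-m|\le1$. For these three
indices, $\|f_j\|$ and $\|g_j\|$ are at most $Cq^{n/2}$. The remaining bounds now
follow from $2\Delta\,Gf=\sum_j\varphi_j^*g_j$ and
$2\Delta\ip{f}{Gf}=\sum_j\ip{f_j}{g_j}$.
\end{proof}

\section{Existence of a gap}\label{sec:gap}

We use a standard fact about orthogonal projections $P,Q$ of the same finite rank:
\begin{equation}\label{eq:angle}
\|P-Q\|=\|(1-Q)P\| .
\end{equation}
Both sides equal the sine of the largest principal angle between the two ranges.

\begin{proposition}\label{prop:gap}
Let $W\subset\Hil_{L,n}$ be a subspace of dimension $\nu$ whose unit vectors
satisfy \eqref{eq:good}. Then $\ip{f}{Gf}\ge\gamma-C/n$ for every unit vector
$f\perp W$.
\end{proposition}

\begin{proof}
Since $G\ge-1$, we may assume $n\ge8$. Let $I$ be the set of integers $k$ with
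$n/4+1\le k\le3n/4$. Then $|I|\ge n/4$. For $k\in I$ and a unit vector $u\in W$,
Lemma \ref{lem:cut} and \eqref{eq:good} give
$$
\gamma\|(1-P_k)u\|^2\le\ip{u}{G_ku}\le\ip{u}{Gu}+R_k(u)\le Cq^{n/2}.
$$
So $\|P_k-P_W\|^2\le Cq^{n/2}$ by \eqref{eq:angle}.

Now let $f\perp W$ be a unit vector. Then
$\|P_kf\|^2=\|(P_k-P_W)f\|^2\le Cq^{n/2}$ for all $k\in I$. We may assume
$\ip{f}{Gf}\le1$. Then $\sum_{k\in I}R_k(f)\le4/\gamma$ by \eqref{eq:count}, so
some $k\in I$ has $R_k(f)\le16/(\gamma n)$. For this $k$, Lemma \ref{lem:cut}
gives
$$
\ip{f}{Gf}\ge\gamma\,(1-\|P_kf\|^2)-R_k(f)\ge\gamma-Cq^{n/2}-\frac{16}{\gamma n}
\ge\gamma-\frac Cn. \qedhere
$$
\end{proof}

\section{Completion of the proof}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:op}(a)]
The two norm bounds are contained in Lemma \ref{lem:K}. Write a unit vector as
$f=u+v$, with $u\in\K$ and $v\perp\K$. By these bounds and
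Proposition \ref{prop:gap},
$$
\ip{f}{Gf}\ge-Cq^n-2Cq^{n/2}\|v\|+(\gamma-C/n)\|v\|^2 .
$$
Now use $2Cq^{n/2}\|v\|\le t\|v\|^2+C^2q^n/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
The min-max principle gives $\lambda_\nu\le A+Cq^n$ from Lemma \ref{lem:K}, and it
gives (b) from Proposition \ref{prop:gap}. The remaining claims are trivial for
bounded $n$, because $G\ge-1$ and $\|P_\K-P_{\rm low}\|\le1$. So let $n$ be large
enough that the terms $C/n$ above are at most $\gamma/2$.
Theorem \ref{thm:op}(a) with $t=\gamma/2$ gives $G\ge-Cq^n$, which completes (a).
By (b), $G\ge\gamma/2$ on the range of $1-P_{\rm low}$. Hence
\begin{equation}\label{eq:low}
\tfrac\gamma2\,\|(1-P_{\rm low})u\|\le\|(1-P_{\rm low})Gu\|\le\|Gu\|
\end{equation}
for every $u$. Taking $u\in\K$ and using \eqref{eq:angle} proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}(b)]
Let $\B$ be the space of all $f$ with $g_1=\dots=g_{n-1}=0$. This is a linear
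recursion in $j$ with solutions $q^{\pm j}$, so it is equivalent to
\begin{equation}\label{eq:B}
f_j=a_jf_0+a_{n-j}f_n\quad(0\le j\le n),\qquad
a_j=\frac{q^j-q^{2n-j}}{1-q^{2n}}\in[0,q^j].
\end{equation}
By \eqref{eq:B} and induction on $y_1+\dots+y_{n-1}$, an element of $\B$ is
determined by its values on compact configurations. For each $z\in\mathbb C$, the
function
$$
f(y)=\prod_{j=0}^n(a_jz+a_{n-j})^{y_j}
$$
satisfies \eqref{eq:B} and equals $z^{y_0}$ on compact configurations. So
$\dim\B=\nu$. (These products are the Bethe bound states of \cite{NSS,FS},
restricted to $[1,L]$.)

For $f\in\B$ only $g_0$ and $g_n$ can be nonzero. By \eqref{eq:B},
$$
\frac{g_0}{2\Delta}=\frac{2A}{1-q^{2n}}\,(q^{2n}f_0-q^nf_n),
$$
and the same holds with the indices $0$ and $n$ exchanged. Hence
$\|GP_\B\|\le\delta_n$. Together with \eqref{eq:B}, this shows that $\B$ satisfies
the hypotheses of Proposition \ref{prop:gap}. For a unit vector $f=u+v$ with
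$u\in\B$ and $v\perp\B$, we get
$$
\ip{f}{Gf}\ge-\delta_n(\|u\|^2+2\|u\|\|v\|)+(\gamma-C/n)\|v\|^2
\ge-2\delta_n+(\gamma-C/n)\|v\|^2 .
$$
Finally, \eqref{eq:low} and \eqref{eq:angle} give $\|P_\B-P_{\rm low}\|\le Cq^n$.
With Theorem \ref{thm:spec}(c), this bounds $\|P_\B-P_\K\|$.
\end{proof}

\section{Results for higher spin}\label{sec:S}

We now prove Theorem \ref{thm:S}. As in \cite{St,CM}, we build spin $S$ from
spins $\frac12$, and as in \cite{CM} we divide by the ground state to obtain a
Dirichlet form. We then apply the path method \cite{DS} on a spanning tree; see
\cite{CDM} for an account of such inequalities on trees.

\subsection{The finite chain}

Let $N=2S$. Number $NL$ spins $\frac12$ by $i\in[1,NL]$, and assign spin $i$ to
the site $\rho(i)=\lceil i/N\rceil$. The spin-$S$ chain is the subspace of vectors
that are symmetric within each site. On it, $h^S_{x,x+1}$ is the sum of $N^2$
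copies of the projection in \eqref{eq:p}, one for each choice of a spin at $x$ and
a spin at $x+1$. In a symmetric vector, all copies have the same expectation as
the one for the pair $(Nx,Nx+1)$.

Fix the number $n$ of down spins, and let $X=\{x_1<\dots<x_n\}$ denote their
positions. Write a symmetric vector as $\psi(X)=w(X)F(X)$, where
$w(X)=\prod_{i\in X}q^{\rho(i)}$. Then \eqref{eq:p} gives
\begin{equation}\label{eq:dir}
\ip{\psi}{H^S_{[1,L]}\psi}=\frac{N^2}{1+q^2}\sum_{X\to X'}w(X)^2\,|F(X)-F(X')|^2 ,
\end{equation}
where $X\to X'$ means that one element of $X$ moves one step to the left, to an
empty position. Moves within a site may be included in the sum because they do not
change $F$. The vector $w$ is symmetric and has zero energy.

Make the configurations into a tree with root $X_0=\{1,\dots,n\}$. The parent
$X^-$ of $X\ne X_0$ is obtained by lowering by one the first $x_j$ with $x_j>j$.
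The depth of $X$ is $d(X)=\sum_i(x_i-i)$. Write $X\preceq Y$ if $X\neq X_0$ lies
on the path from $Y$ to the root, with $X=Y$ allowed. Put $s=q^{1/N}$.

\begin{lemma}\label{lem:tree}
For every $X\ne X_0$,
$$
\sum_{Y:\,X\preceq Y}s^{d(X)-d(Y)}\frac{w(Y)^2}{w(X)^2}\le
M:=\frac{q^{-2}}{1-s}\prod_{z\in\mathbb Z}\big(1+q^{-2}s^{|z|}\big)<\infty .
$$
\end{lemma}

\begin{proof}
Let $j$ be the first index with $x_j>j$. If $X\preceq Y=\{y_1<\dots<y_n\}$, then
$y_i=x_i$ for $i>j$, and $y_j\ge x_j$. So $Y$ is determined by $y_j$ and by the
symmetric difference $E$ of $\{y_1,\dots,y_{j-1}\}$ and $\{1,\dots,j-1\}$. Exactly
half of the elements of $E$ are less than $j$. Hence
$$
\sum_{i<j}(y_i-i)=\sum_{z\in E}|z-j|,\qquad
\sum_{i<j}(\rho(y_i)-\rho(i))=\sum_{z\in E}|\rho(z)-\rho(j)| .
$$
Since $|\rho(a)-\rho(b)|\ge|a-b|/N-1$, we have
$s^{-|a-b|}q^{2|\rho(a)-\rho(b)|}\le q^{-2}s^{|a-b|}$ for all $a,b$. The term of
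$Y$ is therefore at most
$$
q^{-2}s^{y_j-x_j}\prod_{z\in E}q^{-2}s^{|z-j|}.
$$
Sum this over all $y_j\ge x_j$ and all finite $E\subset\mathbb Z$.
\end{proof}

By the Cauchy--Schwarz inequality along the path from $Y$ to the root,
$$
|F(Y)-F(X_0)|^2\le\frac1{1-s}\sum_{X:\,X\preceq Y}s^{d(X)-d(Y)}|F(X)-F(X^-)|^2 .
$$
Multiply by $w(Y)^2$ and sum over $Y$. Lemma \ref{lem:tree} and \eqref{eq:dir}
give
$$
\|\psi-F(X_0)w\|^2\le\frac M{1-s}\sum_{X\ne X_0}w(X)^2|F(X)-F(X^-)|^2
\le\frac1c\,\ip{\psi}{H^S_{[1,L]}\psi},
$$
where $c=N^2(1-s)/(2M)$. This constant does not depend on $L$ or $n$, so the first
claim of Theorem \ref{thm:S} is proved.

\subsection{The infinite chain}

This step is standard and follows \cite{KN1,St}. To cover \emph{all} ground states
we need, as \cite{St} does, their classification \cite{Mat,KN2}. It says that for
$\Delta>1$, every pure ground state of the spin-$S$ chain is fully polarized, a
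kink, or an antikink. In particular, after a reflection if necessary, it satisfies
$\omega(h^S_{x,x+1})=0$ for all $x$.

For a local observable $O$, let $\delta(O)=[H^S_\Lambda,O]$, where $\Lambda$ is
any sufficiently large interval. This does not depend on the sign of the field in
$h^S$, because the field telescopes. In the GNS representation $(\pi,\Omega)$ of a
ground state $\omega$, the Hamiltonian $H_\omega\ge0$ acts by
$H_\omega\pi(O)\Omega=\pi(\delta(O))\Omega$, and the vectors $\pi(O)\Omega$ form a
core \cite[Section 6.2]{BR}. It therefore suffices to show that
\begin{equation}\label{eq:gns}
\omega(\delta(O)^*\delta(O))\ge c\,\omega(O^*\delta(O))
\quad\text{for all local }O .
\end{equation}
If $\omega(h^S_{x,x+1})=0$ for all $x$, then $\pi(H^S_\Lambda)\Omega=0$, and
\eqref{eq:gns} follows from $(H^S_\Lambda)^2\ge cH^S_\Lambda$. So \eqref{eq:gns}
holds for every pure ground state. The condition is affine and weak$^*$ closed in
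$\omega$, and the ground states are the closed convex hull of the pure ones
\cite[Theorem 5.3.37]{BR}. Hence it holds for all ground states.

For the all-up state, the GNS space has an orthonormal basis of configurations in
which finitely many spins differ from $+S$. Since
$\vec S_x\cdot\vec S_{x+1}\le S^2$, we have
$H_\omega\ge\gamma\sum_x(S^2-S^3_xS^3_{x+1})$, and every term of this sum is
diagonal and nonnegative. In a configuration other than $\Omega$, the bond to the
left of the first deviation and the bond to the right of the last one each
contribute at least $S$ to the sum. So $H_\omega\ge2S\gamma$ on $\Omega^\perp$.
A single spin wave has energy $2S(1-\Delta^{-1}\cos\kappa)$, whose minimum is
$2S\gamma$. The all-down state is symmetric to this one, and
Theorem \ref{thm:S} is proved. \qed

\appendix
\section{Appendix: the error terms for $\K$}

We show that neither inequality of Theorem \ref{thm:op}(b) holds for $\K$, even
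with $Cq^n$ in place of $\delta_n$ and any $\epsilon_n\to0$ in place of $C/n$.
Take $L=n+1$. A state is then a vector $(f_0,\dots,f_n)\in\mathbb C^{n+1}$, and
$2\Delta\,Gf=(g_0,\dots,g_n)$. The space $\K$ is spanned by
$u_j=q^j\mathbf 1_{j\le m}$ and $\tilde u_j=q^{n-j}\mathbf 1_{j\ge m}$. By
\eqref{eq:g},
$$
2\Delta\,Gu=q^{m+1}e_m-q^me_{m+1},
$$
while $\|u\|^2\le(1-q^2)^{-1}$. So the order $q^{n/2}$ for $\|GP_\K\|$ cannot be
improved.

For the second inequality, fix a positive integer $\sigma$. Put
$v_j=\max(0,1-|j-m|/\sigma^2)$ and $f=u+\sigma q^mv$. For large $n$,
$$
2\Delta\ip{u}{Gu}=q^{2m+1},\qquad
2\Delta\ip{v}{Gu}=-q^m(1-q-\sigma^{-2}),\qquad
2\Delta\ip{v}{(G-\gamma)v}=2\sigma^{-2}.
$$
Also $P_\K v\to0$ as $n\to\infty$. Hence
$$
\lim_{n\to\infty}2\Delta\,q^{-2m}\ip{f}{[G-(\gamma-\epsilon_n)(1-P_\K)]f}
=q-2\sigma(1-q-\sigma^{-2})+2 .
$$
The right side tends to $-\infty$ as $\sigma\to\infty$. On the other hand,
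$\|f\|^2\to(1-q^2)^{-1}$ for each $\sigma$, and $q^n\le q^{2m}$. So no constant
$C$ gives $G\ge-Cq^n+(\gamma-\epsilon_n)(1-P_\K)$ for all $n$.

\end{document}
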